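\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}

\journal{}

\begin{document}

\begin{frontmatter}

\title{A short proof of Ding's theorem on Borel reducibility and finitely H\"older($\alpha$) embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given metric spaces $X_n$ and $p\ge 1$, the relation $E((X_n)_{n\in\N};p)$ identifies two sequences whose coordinatewise distances are $p$-summable. Ding characterized Borel reducibility between certain relations of this form by finitely H\"older($\alpha$) embeddability. We give a short proof, which does not convert the reduction into an additive one. The embeddings come from restricting the given reduction to the coordinate lines through a generic point, and one argument yields both H\"older bounds.
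\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $E$ and $F$ be equivalence relations on Polish spaces, or more generally on separable metrizable spaces. A Borel map $\theta$ between these spaces is a {\it Borel reduction} of $E$ to $F$ when
$$(x,x')\in E\iff(\theta(x),\theta(x'))\in F$$
for every pair $x,x'$. The notation $E\le_B F$ means that such a map exists, and $E\sim_B F$ means that there is one in each direction. General references are \cite{gao} and \cite{kechris}.

R. Dougherty and G. Hjorth \cite{DH} showed that, for $p,q\in[1,+\infty)$, the relation $\mathbb R^\N/\ell_p$ reduces to $\mathbb R^\N/\ell_q$ exactly when $p\le q$. L. Ding replaced the real line by Banach spaces in \cite{banach}, and by pseudo-metric spaces in \cite{trichotomy}. The main result of \cite{ding} (Theorems 4.5 and 4.6 there) concerns a relation $F(X;p)$ built from finite subsets of a metric space $X$. Under a chain condition on $X$, it says that $F(X;p)\le_B E(Y;q)$ if and only if the finite subsets of $X$ admit uniform H\"older($\frac pq$) embeddings, below a fixed scale, into an $\ell_q$-sum of copies of $Y$.

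The hard direction is to find the embeddings. In \cite{ding}, the reduction is first converted into an {\it additive} one, which sends each coordinate to its own block of coordinates. This uses the method of \cite{DH}, in which two kinds of finite sequences are inserted to stabilize the reduction. The estimates are then obtained from four separate constructions of contradictory pairs. The same method underlies the nonreducibility results of \cite{banach}, \cite{matrai} and \cite[Lemma 4.2]{schauder}.

In this paper, we prove Ding's theorem in full without the additive reduction and without the case analysis. We follow a single path which changes one coordinate at a time. If these coordinates increase quickly, the images of the steps have almost disjoint supports, simply because tails of convergent series are small. So the lengths of the steps are $p$-summable if and only if the lengths of their images are $q$-summable. If either H\"older bound failed at a generic point, a greedy path would violate this equivalence. The chain condition enters only at the end, through the triangle inequality.

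The use of continuity on a dense $G_\delta$ set together with gliding hump estimates is taken from \cite{DH}. Moving within an equivalence class by small steps is an idea familiar from Hjorth's turbulence theory \cite{hjorth}. The easy reductions of Sections 2 and 3 and the final use of chains are adapted from \cite{ding}, and are proved here. Besides the Baire category theorem, we use only one fact from descriptive set theory \cite[Theorem 8.38]{kechris}: {\it a Borel map from a Polish space to a second countable space has a continuous restriction to some dense $G_\delta$ set.}

\section{$\ell_p$-like equivalence relations on metric spaces}

Throughout, $p,q\in[1,+\infty)$, and all metric spaces and all factors of products are nonempty.

\begin{definition}
For metric spaces $(X_n,d_n)$, $n\in\N$, the relation $E((X_n)_{n\in\N};p)$ consists of the pairs $x,x'\in\prod_nX_n$ with
$$\sum_{n\in\N}d_n(x(n),x'(n))^p<+\infty.$$
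We abbreviate it to $E((X_n);p)$, or to $E(X;p)$ when all the spaces equal $X$.
\end{definition}

For metric spaces $(Y_n,\delta_n)$, points $y,y'\in\prod_nY_n$ and $I\subseteq\N$, put
$$\Delta_I(y,y')=\Big(\sum_{n\in I}\delta_n(y(n),y'(n))^q\Big)^{1/q},\qquad\Delta=\Delta_\N.$$
Each $\Delta_I$ takes values in $[0,+\infty]$ and satisfies the triangle inequality. Given $y^*\in\prod_nY_n$, we write $\ell_q((Y_n),y^*)$ for the set $\{y:\Delta(y,y^*)<+\infty\}$ with the metric $\Delta$, and $\ell_q(Y,y^*)$ when all the spaces equal $Y$.

\begin{lemma}\label{interleave}
Let $(X,d),(Y,\delta)$ be metric spaces, $F_n\subseteq X$ finite sets, $Y_m\subseteq Y$, and $y^*\in\prod_mY_m$. Suppose that $A,C,D>0$ and the maps $T_n:F_n\to\ell_q((Y_m),y^*)$ satisfy, for all $n$ and $u,v\in F_n$,
\begin{enumerate}
\item[(1)] $\Delta(T_n(u),T_n(v))\ge D$ if $d(u,v)\ge C$;
\item[(2)] $A^{-1}d(u,v)^{p/q}\le\Delta(T_n(u),T_n(v))\le Ad(u,v)^{p/q}$ if $d(u,v)<C$.
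\end{enumerate}
Then $E((F_n);p)\le_B E((U_k);q)$ for some finite sets $U_k\subseteq Y$.
\end{lemma}

{\bf Proof.} Take a bijection $\langle\cdot,\cdot\rangle:\N^2\to\N$, and put
$$U_{\langle n,m\rangle}=\{T_n(u)(m):u\in F_n\},\qquad\theta(x)(\langle n,m\rangle)=T_n(x(n))(m).$$
The map $\theta$ is continuous, and
$$\sum_k\delta(\theta(x)(k),\theta(x')(k))^q=\sum_n\Delta(T_n(x(n)),T_n(x'(n)))^q,$$
where every term on the right is finite. Compare this series with $\sum_nd(x(n),x'(n))^p$. If $d(x(n),x'(n))\ge C$ infinitely often, both diverge by (1). Otherwise, by (2), their terms eventually agree up to a factor $A^q$. \hfill$\Box$

\section{On finite subsets of separable metric spaces}

\begin{definition}
Let $X$ be a separable complete metric space. Choose finite sets $F_0\subseteq F_1\subseteq\cdots$ with dense union in $X$, and put $F(X;p)=E((F_n);p)$.
\end{definition}

By the next lemma, different choices give Borel bireducible relations.

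\begin{lemma}\label{dense}
Let $Y_0\subseteq Y_1\subseteq\cdots$ have dense union in a separable metric space $(Y,\delta)$. Then $E((U_k);q)\le_B E((Y_n);q)$ for any finite sets $U_k\subseteq Y$.
\end{lemma}

{\bf Proof.} Choose $n_0<n_1<\cdots$ and maps $R_k:U_k\to Y_{n_k}$ which move each point by less than $2^{-k}$. Let $\theta(x)(n_k)=R_k(x(k))$, and fill the remaining coordinates of $\theta(x)$ with a fixed point of $Y_0$. Then $\theta$ is continuous. It is a reduction because $R_k$ changes distances by less than $2^{1-k}$. \hfill$\Box$

\section{From reductions to finitely H\"older($\alpha$) embeddability}

For the next two lemmas, let $(Z_n,d_n)$ be finite metric spaces and $(Y_n,\delta_n)$ separable metric spaces. Put $Z=\prod_nZ_n$, and let $\theta$ be a Borel reduction of $E((Z_n);p)$ to $E((Y_n);q)$. We measure a pair $x,x'\in Z$ before and after applying $\theta$ by
$$\rho(x,x')=\min\Big\{1,\sum_nd_n(x(n),x'(n))^p\Big\},\qquad
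\sigma(x,x')=\min\{1,\Delta(\theta(x),\theta(x'))^q\}.$$
Truncating the terms of a nonnegative series at $1$ does not affect its convergence.

Write $x[n,u]$ for the point obtained from $x$ by replacing $x(n)$ with $u\in Z_n$. A {\it path} in a set $G\subseteq Z$ is a sequence $x_0,n_0,x_1,n_1,\dots$ such that $x_j\in G$ and $x_{j+1}$ has the form $x_j[n_j,u]$ for every $j$.

\begin{lemma}\label{path}
Let $G\subseteq Z$ be a $G_\delta$ set with $\theta\upharpoonright G$ continuous. One can assign a number $N_j$ to every initial segment $(x_0,n_0,\dots,x_j)$ of a path in $G$ so that the following holds. If $n_j\ge N_j$ for all $j$, then $(x_j)$ converges to a point of $G$, and
$$\sum_j\rho(x_j,x_{j+1})<+\infty\iff\sum_j\sigma(x_j,x_{j+1})<+\infty.$$
\end{lemma}

{\bf Proof.} Write $G=\bigcap_jO_j$ with $O_j$ open, and put $y_j=\theta(x_j)$. The points $x_0,\dots,x_j$ differ in finitely many coordinates, so $\Delta(y_i,y_j)<+\infty$ for $i\le j$. Starting from $l_0=0$, we can therefore choose $l_j>l_{j-1}$ such that
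\begin{equation}\label{tail}
\Delta_{[l_j,\infty)}(y_i,y_j)<2^{-j}\qquad(i\le j).
\end{equation}
Then choose $N_j$, greater than $n_{j-1}$ if $j>0$, so large that the neighborhood $V_j=\{x:x\upharpoonright N_j=x_j\upharpoonright N_j\}$ is contained in $O_j$ and
\begin{equation}\label{head}
\Delta_{[0,l_j)}(y_j,\theta(x))<2^{-j}\qquad(x\in V_j\cap G).
\end{equation}

Suppose that $n_j\ge N_j$ for all $j$. The $n_j$ are then strictly increasing, so $(x_j)$ has a limit $x_\infty$, and $V_j$ contains both $x_{j+1}$ and $x_\infty$. In particular $x_\infty\in G$. Since no coordinate is changed twice,
$$(x_0,x_\infty)\in E((Z_n);p)\iff\sum_j\rho(x_j,x_{j+1})<+\infty.$$

Put $y_\infty=\theta(x_\infty)$ and $I_j=[l_j,l_{j+1})$. The triangle inequality gives
\begin{align*}
|\Delta_{I_j}(y_0,y_\infty)-\Delta_{I_j}(y_j,y_{j+1})|&\le\Delta_{[l_j,\infty)}(y_0,y_j)+\Delta_{[0,l_{j+1})}(y_{j+1},y_\infty),\\
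|\Delta(y_j,y_{j+1})-\Delta_{I_j}(y_j,y_{j+1})|&\le\Delta_{[0,l_j)}(y_j,y_{j+1})+\Delta_{[l_{j+1},\infty)}(y_j,y_{j+1}).
\end{align*}
By (\ref{tail}) and (\ref{head}), each of the four terms on the right is less than $2^{-j}$. So $\Delta_{I_j}(y_0,y_\infty)$ and $\Delta(y_j,y_{j+1})$ differ by less than $4\cdot2^{-j}$. As the intervals $I_j$ partition $\N$, it follows that
$$(y_0,y_\infty)\in E((Y_n);q)\iff\sum_j\sigma(x_j,x_{j+1})<+\infty.$$
The lemma follows because $\theta$ is a reduction. \hfill$\Box$

\begin{lemma}\label{lines}
There are $z\in Z$ and $K\ge1$ with the following property. For every $\varepsilon>0$, all sufficiently large $n$ and all $u,v\in Z_n$, the points $x=z[n,u]$ and $x'=z[n,v]$ satisfy
$$\rho(x,x')\le K\sigma(x,x')+\varepsilon,\qquad\sigma(x,x')\le K\rho(x,x')+\varepsilon.$$
\end{lemma}

{\bf Proof.} Let $(a,b)$ be either of the pairs $(\rho,\sigma)$ and $(\sigma,\rho)$. For $k,N\in\N$, define
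\begin{align*}
h_{k,N}(x)&=\sup\{a(x,x[n,u])-2^kb(x,x[n,u]):n\ge N,\ u\in Z_n\},\\
h_k(x)&=\inf_Nh_{k,N}(x).
\end{align*}
These functions are Borel and nonincreasing in $k$. They take values in $[0,1]$, since $u=x(n)$ is allowed. Let
$$B=\{x\in Z:h_k(x)>0\mbox{ for all }k\}.$$
Take a dense $G_\delta$ set $G\subseteq Z$ such that $\theta$, all $h_{k,N}$, all $h_k$, and the characteristic function of $B$ have continuous restrictions to $G$. We may assume that $G$ is closed under changing finitely many coordinates. Indeed, it suffices to intersect its images under the countably many homeomorphisms of $Z$ which permute the values in finitely many coordinates.

{\it Claim.} $B\cap G=\emptyset$.

{\it Proof.} Suppose that $x_0\in B\cap G$. By continuity of the characteristic function, there is $M$ such that $B$ contains every point of $G$ which agrees with $x_0$ below $M$. We build a path in $G$ from $x_0$ with $n_j\ge\max\{M,N_j\}$, where $N_j$ comes from Lemma~\ref{path}. All its points, and its limit $x_\infty$, will thus lie in $B\cap G$.

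Write $a_j=a(x_j,x_{j+1})$ and $b_j=b(x_j,x_{j+1})$. Given $x_0,\dots,x_j$, put
$$k_j=\Big\lfloor\sum_{i<j}a_i\Big\rfloor.$$
For every $N$ we have $h_{k_j,N}(x_j)\ge h_{k_j}(x_j)>0$. So we can choose $n_j\ge\max\{M,N_j\}$ and $x_{j+1}=x_j[n_j,u]$ such that
\begin{equation}\label{greedy}
a_j-2^{k_j}b_j>\tfrac12h_{k_j}(x_j)>0.
\end{equation}

If $\sum_ja_j$ converged, $k_j$ would eventually equal some $k$. Then (\ref{greedy}) and the continuity of $h_k$ on $G$ would give $\liminf_ja_j\ge\frac12h_k(x_\infty)>0$, which is absurd. Hence $\sum_ja_j=+\infty$.

On the other hand, since $a_j\le1$, the $a_j$ with $k_j=k$ add up to at most $2$ for each $k$. By (\ref{greedy}),
$$\sum_jb_j\le\sum_j2^{-k_j}a_j\le\sum_k2\cdot2^{-k}<+\infty.$$
This contradicts Lemma~\ref{path}. \hfill Claim $\Box$

Pick a point $z$ which belongs to $G$ for both choices of $(a,b)$. By the claim, there is $k$ such that $h_k(z)=0$ for both choices. Put $K=2^k$. Given $\varepsilon>0$, take $N$ with $h_{k,N}(z)<\varepsilon$. The points $z[n,u]$ lie in $G$, and they tend to $z$ uniformly in $u$ as $n\to\infty$. By continuity, $h_{k,N}(z[n,u])<\varepsilon$ for all large $n\ge N$ and all $u\in Z_n$. Since $x'=x[n,v]$, this gives $a(x,x')\le Kb(x,x')+\varepsilon$. The two choices of $(a,b)$ give the two inequalities. \hfill$\Box$

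\medskip

We now recall the two notions from \cite{ding} that appear in the theorem.

\begin{definition}
Let $(X,d),(X',d')$ be metric spaces and $C,\alpha>0$.

The space $X$ satisfies $({\rm link}(C))$ if every $\varepsilon>0$ admits an $N\ge1$ such that any $u,v\in X$ with $d(u,v)<C$ are joined by a chain $u=r_0,r_1,\dots,r_N=v$ in $X$ whose consecutive distances are less than $\varepsilon$.

The space $X$ is $C$-finitely H\"older$(\alpha)$ embeddable into $X'$ if, for some $A,D>0$, each finite $F\subseteq X$ admits a map $T:F\to X'$ such that, for $u,v\in F$,
\begin{enumerate}
\item[(1)] $d'(T(u),T(v))\ge D$ if $d(u,v)\ge C$;
\item[(2)] $A^{-1}d(u,v)^\alpha\le d'(T(u),T(v))\le Ad(u,v)^\alpha$ if $d(u,v)<C$.
\end{enumerate}
\end{definition}

\begin{theorem}[{Ding \cite[Theorem 4.5]{ding}}]\label{main}
Let $(X,d)$ be a separable complete metric space satisfying $({\rm link}(C))$, and let $(Y_n,\delta_n)$ be separable metric spaces. If $F(X;p)\le_B E((Y_n);q)$, then $X$ is $C$-finitely H\"older$(\frac pq)$ embeddable into $\ell_q((Y_n),y^*)$ for every $y^*\in\prod_nY_n$.
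\end{theorem}

{\bf Proof.} Let $\theta$ be a Borel reduction. Apply Lemma~\ref{lines} to the sets $Z_n=F_n$ which define $F(X;p)$, obtaining $z$ and $K$, and put $L=2K$. We first show that every finite $H\subseteq X$ admits a map $T:H\to\ell_q((Y_n),y^*)$ such that, for distinct $u,v\in H$,
\begin{equation}\label{truncated}
L^{-1}\min\{1,d(u,v)^p\}<\min\{1,\Delta(T(u),T(v))^q\}<L\min\{1,d(u,v)^p\}.
\end{equation}
For $u\in H$, let $u_n$ be a point of $F_n$ nearest to $u$. Then $u_n\to u$, so for distinct $u,v\in H$,
$$\rho(z[n,u_n],z[n,v_n])\to\min\{1,d(u,v)^p\}>0.$$
Since $H$ is finite, Lemma~\ref{lines} shows that the map $u\mapsto\theta(z[n,u_n])$ satisfies (\ref{truncated}) for a large enough $n$. To obtain values in $\ell_q((Y_n),y^*)$, replace the coordinates of this map from $l$ onwards by those of $y^*$. The finitely many strict inequalities (\ref{truncated}) persist when $l$ is large enough.

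Now take $N$ from $({\rm link}(C))$ for $\varepsilon=L^{-1/p}$. Given a finite $F\subseteq X$, form $H$ by adding to $F$ a chain for each pair of its points at distance less than $C$, and let $T$ satisfy (\ref{truncated}). If $r,s\in H$ and $d(r,s)<\varepsilon$, then $Ld(r,s)^p<1$, and hence
$$\Delta(T(r),T(s))^q\le Ld(r,s)^p<1.$$
If $u,v\in F$ and $\varepsilon\le d(u,v)<C$, summing along their chain gives
$$\Delta(T(u),T(v))\le N\le NL^{1/q}d(u,v)^{p/q}.$$
Finally, the left inequality of (\ref{truncated}) gives, for all $u,v\in F$,
$$\Delta(T(u),T(v))^q\ge\frac{\min\{d(u,v),C\}^p}{L(1+C^p)}.$$
Thus $T\upharpoonright F$ is as required, with the constants $A=N(L(1+C^p))^{1/q}$ and $D=A^{-1}C^{p/q}$, which do not depend on $F$. \hfill$\Box$

\begin{theorem}[{Ding \cite[Theorem 4.6]{ding}}]\label{equiv}
Let $X,Y$ be separable complete metric spaces, where $X$ satisfies $({\rm link}(C))$. For Borel sets $Y_0\subseteq Y_1\subseteq\cdots$ with dense union in $Y$, the following are equivalent:
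\begin{enumerate}
\item[(a)] $X$ is $C$-finitely H\"older$(\frac pq)$ embeddable into $\ell_q((Y_n),y^*)$ for some $y^*\in\prod_nY_n$;
\item[(b)] $F(X;p)\le_B E((Y_n);q)$;
\item[(c)] $F(X;p)\le_B F(Y;q)$.
\end{enumerate}
\end{theorem}

{\bf Proof.} (a)$\Rightarrow$(c). Lemma~\ref{interleave} gives finite sets $U_k\subseteq Y$ with $F(X;p)\le_B E((U_k);q)$. Lemma~\ref{dense}, applied to the sets defining $F(Y;q)$, gives $E((U_k);q)\le_B F(Y;q)$.

(c)$\Rightarrow$(b). By Lemma~\ref{dense}, $F(Y;q)\le_B E((Y_n);q)$.

(b)$\Rightarrow$(a). This is Theorem~\ref{main}. \hfill$\Box$

\medskip

Taking $Y_n=Y$ for all $n$, we recover \cite[Corollary 4.7]{ding}.

\begin{corollary}
For $X$ and $Y$ as above, each of $F(X;p)\le_B E(Y;q)$ and $F(X;p)\le_B F(Y;q)$ holds if and only if $X$ is $C$-finitely H\"older$(\frac pq)$ embeddable into $\ell_q(Y,y^*)$ for some $y^*\in Y^\N$.
\end{corollary}

\begin{remark}
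The condition $({\rm link}(C))$ was used only for the single value $\varepsilon=L^{-1/p}$, and $L$ does not depend on $C$. When $C=\varepsilon$, this instance of the condition holds in every metric space, with $N=1$. So Theorem~\ref{equiv} remains true for an arbitrary separable complete $X$, provided that (a) is read as ``for some $C>0$''.
\end{remark}

\end{document}
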